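\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\id}{\mathcal{I}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\uj}{\mathrm{j}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\Tb}{\overline{T}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The $PS$-functional calculus and its product rules\\ via real rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $PS$-functional calculus of Alpay, Colombo, Diki and Sabadini defines poly slice monogenic functions of a bounded paravector operator $T$. We give a short proof that it is well posed, that its two formulations agree, and that it satisfies the product rules. The proof uses the binomial formula, the Neumann series, and the theorems of Cauchy and Runge in one complex variable. It assumes no result on slice monogenic functions or on the $S$-functional calculus, and it contains no double integral. It also gives the poly slice Cauchy formulas, and it shows that the product rules hold exactly when the scalar component of $T$ commutes with the other components.
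\end{abstract}

\maketitle

\noindent AMS Classification: 30G35, 47A10, 47A60.

\noindent Keywords: $PS$-functional calculus, $S$-spectrum, poly slice monogenic functions, rational approximation, product rule.

\tableofcontents

\section{Introduction}

A function of one complex variable is polyanalytic of order $M$ if it is annihilated by $\db^M$. Such a function is a polynomial in $\overline z$ with holomorphic coefficients, and it satisfies a Cauchy formula due to Th\'eodoresco, see \cite{Balk}.

\medskip
In another direction, Colombo, Sabadini and Struppa \cite{CSS} used slice monogenic functions to define functions of a tuple of operators $(T_0,\dots,T_n)$, encoded in the paravector operator $T=T_0+e_1T_1+\dots+e_nT_n$. This is the $S$-functional calculus. In its usual development \cite{CGK,CGKS}, one double integral shows that the calculus is independent of the complex plane of integration. A second one, combined with the $S$-resolvent equation of \cite{ACGS}, gives the product rule.

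\medskip
Alpay, Colombo, Diki and Sabadini \cite{ACDS} joined the two theories in the $PS$-functional calculus. They define $F(T)$, for $F$ poly slice monogenic, by two different integrals. Their main result, contained in Sections 5--7 of \cite{ACDS}, has three parts.
\begin{itemize}
\item[(a)] The integrals are independent of the contour and of the imaginary unit.
\item[(b)] The two definitions give the same operator.
\item[(c)] If $T_0,\dots,T_n$ commute, then the left and right calculi agree on intrinsic functions, and the product rules $(FG)(T)=F(T)G(T)$ hold.
\end{itemize}
In \cite{ACDS}, part (a) is reduced to the well posedness of the $S$-functional calculus by expanding the kernels and cancelling terms. Part (b) is derived from Runge theorems for slice and poly slice monogenic functions. The product rules are obtained from a modified $S$-resolvent equation, Fubini's theorem and an integral lemma from \cite{ACGS}. We know of no other proof in the literature.

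\medskip
Here all three parts come from one computation. Let $\Phi(h)$ be the integral of an intrinsic holomorphic function $h$ against the $S$-resolvent operator, along one fixed contour in one fixed plane. Cauchy's theorem gives
\[
\Phi(1)=\id,\qquad \Phi(zh)=T\,\Phi(h).
\]
Hence $\Phi(r)=r(T)$ for rational functions $r$ with real coefficients, and $\Phi(h)=\lim r_m(T)$ when $r_m\to h$. This limit involves no contour, no imaginary unit and no choice between left and right. It is multiplicative in $h$, and it commutes with every operator that commutes with $T$. The binomial formula then accounts for the powers of $\overline x$. In (c) the argument needs only $T\Tb=\Tb T$, a condition which is also necessary. In particular, (c) holds for every bounded vector operator $e_1T_1+\dots+e_nT_n$, whether or not its components commute.

\medskip
The ingredients have the following origins. Obtaining multiplicativity from Runge's theorem is classical for complex Banach algebras \cite[Chapter 10]{RudinFA}. In \cite{CGK}, approximation by intrinsic rational functions is used, once the calculus has been constructed, to compare its left and right versions. Formula \eqref{res} below is Gantner's formula \cite{Gantner} for the complex resolvent of a quaternionic operator, applied to the algebra of operators rather than to the underlying space. Identity \eqref{binom} is a closed form of the cancellation in \cite{ACDS}. Gantner \cite{Gantner} and Vasilescu \cite{Vas} treat the case of order one by identifying it with a Riesz--Dunford calculus; we do not need that calculus. What we add is the observation that, if the rational case is done first, a single limit replaces all the separate arguments above.

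\medskip
Section \ref{prelim} fixes the notation and lists the classical facts that we use. Section \ref{poly} decomposes poly slice monogenic functions. Parts (a) and (b) are proved in Section \ref{calc} and part (c) in Section \ref{prod}. In Section \ref{cauchy} the Cauchy formulas are recovered as a special case.

\section{Preliminary material}\label{prelim}

Let $\rr_n$ be the real Clifford algebra generated by anticommuting units $e_1,\dots,e_n$ with $e_m^2=-1$, and let $(e_A)$ be its standard real basis. Points of $\rr^{n+1}$ are identified with paravectors $x=x_0+\sum_{m\geq1} x_me_m$. We write $\Re x=x_0$ and $\overline x=2x_0-x$, and $|x|$ is the Euclidean norm. Let $\mathbb S$ be the set of paravectors with real part $0$ and norm $1$. For $\uj\in\mathbb S$ the map
\[
z=u+iv\longmapsto z_\uj:=u+\uj v
\]
is an isomorphism of real algebras from $\cc$ onto $\cc_\uj:=\rr+\uj\rr$.

A set $U\subseteq\rr^{n+1}$ is \emph{axially symmetric} if $U_\cc:=\{z\in\cc: z_\uj\in U\}$ does not depend on $\uj$. In this case $U_\cc$ is invariant under conjugation. An axially symmetric open set $U$ is a \emph{slice Cauchy domain} if $U_\cc$ is a Cauchy domain. Its boundary then consists of finitely many disjoint piecewise $\mathcal C^1$ Jordan curves, which we orient positively. Connectedness is never assumed, and a bar over a set denotes its closure.

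For a complex function $\varphi$ we put $\varphi^*(z):=\overline{\varphi(\overline z)}$, and we call $\varphi$ \emph{symmetric} if $\varphi^*=\varphi$. A symmetric function on $U_\cc$ defines a function on $U$, denoted by the same letter, by $\varphi(z_\uj):=\varphi(z)_\uj$. This identification respects sums and products.

\medskip
We use three facts from classical analysis.
\begin{itemize}
\item[(C)] \emph{Cauchy's theorem} \cite[Theorem 10.35]{RudinRCA}. If $g$ is holomorphic near the closure of a bounded Cauchy domain $D\subset\cc$, then $\int_{\partial D}g\,dz=0$. By applying linear functionals, the same holds when $g$ takes values in a complex Banach space.
\item[(N)] \emph{The Neumann series.} If $L$ is a bounded operator on a complex Banach space, then $(z-L)^{-1}$ is holomorphic on the open set where it exists, and it equals $\sum_{m\ge0}z^{-m-1}L^m$ for $|z|>\|L\|$.
\item[(R)] \emph{Runge's theorem} \cite[Theorem 13.6]{RudinRCA}. A function holomorphic near a compact set $K\subset\cc$ is a uniform limit on $K$ of rational functions without poles in $K$.
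\end{itemize}
Since the poles are not prescribed, (R) is only the elementary half of Runge's theorem: one takes Riemann sums in Cauchy's formula.

For a compact set $K\subset\cc$ invariant under conjugation, let $\mathcal R(K)$ be the real algebra of quotients $p/q$, where $p,q$ are polynomials with \emph{real} coefficients and $q$ has no zero in $K$.

\begin{lemma}[Real rational approximation]\label{runge}
A symmetric function $h$, holomorphic near $K$, is a uniform limit on $K$ of elements of $\mathcal R(K)$.
\end{lemma}
\begin{proof}
By (R) there are complex polynomials $p,q$ with $q\ne0$ and $|h-p/q|<\varepsilon$ on $K$. Since $h=h^*$, the same bound holds for $p^*/q^*$. It therefore holds for the mean $(pq^*+p^*q)/(2qq^*)$, which belongs to $\mathcal R(K)$.
\end{proof}

\section{Poly slice monogenic functions}\label{poly}

From now on $\Omega\subseteq\rr^{n+1}$ is an axially symmetric open set and $M\geq1$. For a function $F$ of $u+\uj v$ we write
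\[
\db_\uj F=\tfrac12(\partial_uF+\uj\,\partial_vF),\qquad F\db_\uj=\tfrac12(\partial_uF+(\partial_vF)\,\uj).
\]

\begin{definition}[Poly slice monogenic functions, see \cite{ACDS}]
Consider functions $F_0,F_1:\Omega_\cc\to\rr_n$ of class $\mathcal C^M$, with $F_0$ even and $F_1$ odd in $v$.

(I) The class $\mathcal{PS}^M_L(\Omega)$ consists of the functions $F(z_\uj)=F_0(z)+\uj F_1(z)$ with $\db_\uj^{M}F=0$ for all $\uj\in\mathbb S$.

(II) The class $\mathcal{PS}^M_R(\Omega)$ consists of the functions $F(z_\uj)=F_0(z)+F_1(z)\uj$ with $F\db_\uj^{M}=0$ for all $\uj\in\mathbb S$.

If $F_0$ and $F_1$ are real valued, $F$ is called \emph{intrinsic} and we write $F\in\mathcal{PN}^M(\Omega)$.
\end{definition}

Thus $\mathcal N(\Omega):=\mathcal{PN}^1(\Omega)$ is the algebra of symmetric holomorphic functions on $\Omega_\cc$. The next lemma is the classical decomposition \cite{Balk}, applied to the components of the stem function $F_0+iF_1$ of \cite{GP}. It is also found in \cite{ACDS}, and we include its proof.

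\begin{lemma}[Decomposition]\label{dec}
The elements of $\mathcal{PS}^M_L(\Omega)$ and of $\mathcal{PS}^M_R(\Omega)$ are, respectively, the functions
\begin{equation}\label{deceq}
F(x)=\sum_{k=0}^{M-1}\sum_A\overline x^kh_{k,A}(x)e_A
\qquad\text{and}\qquad
F(x)=\sum_{k=0}^{M-1}\sum_Ae_Ah_{k,A}(x)\overline x^k
\end{equation}
with $h_{k,A}\in\mathcal N(\Omega)$. The $h_{k,A}$ are determined by $F$. If $F$ is intrinsic, only $e_A=1$ occurs.
\end{lemma}
\begin{proof}
We treat the left case; for the right case, put $e_A$ and $\uj$ on the other side. The values $F_0(z)\pm\uj F_1(z)$ of $F$ determine $F_0$ and $F_1$. Expanding these in the basis $(e_A)$ gives $F=\sum_A\varphi_Ae_A$ with unique symmetric functions $\varphi_A=F_{0,A}+iF_{1,A}$. For intrinsic $F$ only $e_A=1$ occurs. With $\db=\frac12(\partial_u+i\partial_v)$ we have
\[
\db_\uj^{M}F=\sum_A\Re(\db^M\varphi_A)\,e_A+\uj\sum_A\operatorname{Im}(\db^M\varphi_A)\,e_A .
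\]
This vanishes for both $\uj$ and $-\uj$ if and only if $\db^M\varphi_A=0$ for all $A$.

If $\varphi=\sum_{k<M}\overline z^kh_k$ with $h_k$ holomorphic, then $\db^M\varphi=0$ and $h_{M-1}=\db^{M-1}\varphi/(M-1)!$. Conversely, let $\varphi\in\mathcal C^M$ be symmetric with $\db^M\varphi=0$. The last formula defines a holomorphic function $h_{M-1}$, which is symmetric because $\db(\varphi^*)=(\db\varphi)^*$. Moreover $\varphi-\overline z^{M-1}h_{M-1}$ is annihilated by $\db^{M-1}$. Induction on $M$ gives existence and uniqueness.
\end{proof}

The \emph{components} of $F$ are $f_k:=\sum_Ah_{k,A}e_A$ in the left case and $f_k:=\sum_Ae_Ah_{k,A}$ in the right case.

\section{The two formulations of the $PS$-functional calculus and their equivalence}\label{calc}

Let $V$ be a real Banach space and $V_n=V\otimes\rr_n$. The operators $\sum_Ae_AT_A$, with $T_A$ bounded on $V$, form a real Banach algebra $\B(V_n)=\B(V)\otimes\rr_n$ with unit $\id$, which contains $\rr_n$. We fix a \emph{paravector operator} $T$ and its conjugate,
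\[
T=T_0+\sum_{m=1}^ne_mT_m,\qquad \Tb=2T_0-T .
\]
No commutativity is assumed in this section.

Put $\Q_s(T)=T^2-2\Re(s)T+|s|^2\id$, for $s$ a paravector or a complex number. The \emph{$S$-spectrum} $\sigma_S(T)$ is the set of $s\in\rr^{n+1}$ for which $\Q_s(T)$ is not invertible in $\B(V_n)$. It is axially symmetric and closed, and it is bounded since $|s|^{-2}\Q_s(T)\to\id$ as $s\to\infty$. Outside $\sigma_S(T)$ one defines
\[
S_L^{-1}(s,T)=\Q_s(T)^{-1}(\overline s\id-T),\qquad S_R^{-1}(s,T)=(\overline s\id-T)\Q_s(T)^{-1},
\]
and, for $\ell\geq 0$,
\begin{align*}
\Pi_\ell S_L^{-1}(s,T)&=\frac1{\ell!}\sum_{m=0}^\ell\binom\ell m\Tb^mS_L^{-1}(s,T)(-\overline s)^{\ell-m},\\
\Pi_\ell S_R^{-1}(s,T)&=\frac1{\ell!}\sum_{m=0}^\ell\binom\ell m(-\overline s)^{\ell-m}S_R^{-1}(s,T)\Tb^m .
\end{align*}

Suppose that $\sigma_S(T)\subset\Omega$. A bounded slice Cauchy domain $U$ is called \emph{admissible} if $\sigma_S(T)\subset U$ and $\overline U\subset\Omega$. Such domains exist: cover $\sigma_S(T)_\cc$ by finitely many small discs with symmetrically placed centers, and choose their common radius so that no two circles are tangent and no three meet.

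\begin{definition}[The $PS$-functional calculus, see \cite{ACDS}]
Let $U$ be admissible and $\uj\in\mathbb S$, and put $\Gamma=\partial(U\cap\cc_\uj)$ and $ds_\uj=ds(-\uj)$. For $F\in\mathcal{PS}_L^M(\Omega)$ with components $f_k$, the two formulations of $F(T)$ are
\begin{equation}\label{left}
\frac1{2\pi}\int_\Gamma\sum_{\ell=0}^{M-1}\Pi_\ell S_L^{-1}(s,T)\,ds_\uj\,\db_\uj^{\ell}F(s),
\qquad
\frac1{2\pi}\int_\Gamma\sum_{k=0}^{M-1}\Tb^kS_L^{-1}(s,T)\,ds_\uj\,f_k(s).
\end{equation}
For $F\in\mathcal{PS}_R^M(\Omega)$ they are
\begin{equation}\label{right}
\frac1{2\pi}\int_\Gamma\sum_{\ell=0}^{M-1}F(s)\db_\uj^{\ell}\,ds_\uj\,\Pi_\ell S_R^{-1}(s,T),
\qquad
\frac1{2\pi}\int_\Gamma\sum_{k=0}^{M-1}f_k(s)\,ds_\uj\,S_R^{-1}(s,T)\Tb^k.
\end{equation}
\end{definition}

Real rational functions of $T$ can be defined without integrals. Let $K\supseteq\sigma_S(T)_\cc$ be compact and invariant under conjugation, and let $r=p/q\in\mathcal R(K)$ with $q(z)=c\prod_\nu(z-w_\nu)$. From $q^2=qq^*$ we get $q(T)^2=c^2\prod_\nu\Q_{w_\nu}(T)$, which is invertible because $w_\nu\notin K$. So we can set
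\[
r(T):=q(T)^{-1}p(T).
\]
The map $r\mapsto r(T)$ is a homomorphism of real algebras, and $r(T)$ commutes with every element of $\B(V_n)$ that commutes with $T$.

\begin{proposition}[Intrinsic functions of order one]\label{key}
For $h\in\mathcal N(\Omega)$, the integrals
\begin{equation}\label{one}
\frac1{2\pi}\int_\Gamma S_L^{-1}(s,T)\,ds_\uj\,h(s),\qquad
\frac1{2\pi}\int_\Gamma h(s)\,ds_\uj\,S_R^{-1}(s,T)
\end{equation}
have one and the same value $h(T)$ for all admissible $U$ and all $\uj\in\mathbb S$. If $r_m\in\mathcal R(\overline{U_\cc})$ and $r_m\to h$ uniformly on $\overline{U_\cc}$, then
\begin{equation}\label{lim}
h(T)=\lim_{m\to\infty}r_m(T).
\end{equation}
Moreover $(hg)(T)=h(T)g(T)$ for all $g\in\mathcal N(\Omega)$, and $h(T)$ commutes with every element of $\B(V_n)$ that commutes with $T$.
\end{proposition}
\begin{proof}
\emph{Step 1: the kernel is an ordinary resolvent.}
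Fix $U$ and $\uj$. Make $\B(V_n)$ a complex Banach space by setting $z\cdot B:=Bz_\uj$, with the equivalent norm $\max_{|z|=1}\|Bz_\uj\|$. Every left multiplication $L_C:B\mapsto CB$ is complex linear. For $s=z_\uj\notin\sigma_S(T)$, the commuting operators $z-L_T$ and $\overline z-L_T$ have the invertible product $L_{\Q_s(T)}$. Hence $z-L_T$ is invertible, and
\begin{equation}\label{res}
R(z):=(z-L_T)^{-1}\id=\Q_s(T)^{-1}(\overline s\id-T)=S_L^{-1}(s,T).
\end{equation}
So the first integral in \eqref{one} is
\[
\Phi(h):=\frac1{2\pi i}\int_{\partial U_\cc}h(z)\cdot R(z)\,dz ,
\]
an expression that makes sense for every $h$ holomorphic near $\overline{U_\cc}$.

\medskip
\emph{Step 2: rational functions.}
By (N), $R$ is holomorphic near $\cc\setminus U_\cc$. By (C) we may therefore compute $\Phi(1)$ on a large circle, where the Neumann series gives $\Phi(1)=\id$. Since $(z-L_T)R(z)=\id$, (C) also gives
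\[
\Phi(zh)-T\,\Phi(h)=\Big(\frac1{2\pi i}\int_{\partial U_\cc}h(z)\,dz\Big)\cdot\id=0 .
\]
Thus $\Phi(ph)=p(T)\Phi(h)$ for every real polynomial $p$. For $r=p/q\in\mathcal R(\overline{U_\cc})$ we obtain $q(T)\Phi(r)=\Phi(p)=p(T)$, that is, $\Phi(r)=r(T)$.

Now reverse the order of all products in $\B(V_n)$, so that $z\cdot B:=z_\uj B$ and $L_C$ becomes $B\mapsto BC$. Then \eqref{res} gives $S_R^{-1}(s,T)$, and the same argument shows that the second integral in \eqref{one} sends $r$ to $p(T)q(T)^{-1}=r(T)$.

\medskip
\emph{Step 3: the limit.}
Both integrals are continuous in $h$ for uniform convergence on $\overline{U_\cc}$. So, for every sequence $r_m$ as in the statement, both are equal to $\lim r_m(T)$. Given a second choice $(U',\uj')$, Lemma \ref{runge} with $K=\overline{U_\cc}\cup\overline{U'_\cc}$ provides one sequence that serves for both choices. Hence all four integrals agree. The last two assertions hold for rational functions, and they pass to the limit by \eqref{lim}.
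\end{proof}

\begin{theorem}[Well posedness and equivalence]\label{main}
Let $T$ be a bounded paravector operator with $\sigma_S(T)\subset\Omega$, and let $F$ be written as in \eqref{deceq}.

{\rm (I)} If $F\in\mathcal{PS}^M_L(\Omega)$, both integrals in \eqref{left} are equal to
\[
F_L(T):=\sum_{k,A}\Tb^kh_{k,A}(T)e_A .
\]

{\rm (II)} If $F\in\mathcal{PS}^M_R(\Omega)$, both integrals in \eqref{right} are equal to
\[
F_R(T):=\sum_{k,A}e_Ah_{k,A}(T)\Tb^k .
\]
In particular, the integrals are independent of $U$, of $\uj$, and of the order $M$ assigned to $F$.
\end{theorem}
\begin{proof}
For (I), by additivity we may take $F(x)=\overline x^kh(x)a$ with $k<M$, $h\in\mathcal N(\Omega)$ and $a\in\rr_n$. Then
\[
\db_\uj^{\ell}F(s)=\frac{k!}{(k-\ell)!}\,\overline s^{k-\ell}h(s)a\quad\text{for }\ell\le k,
\qquad \db_\uj^{\ell}F(s)=0\quad\text{for }\ell>k .
\]
In the notation of Step 1 above, the definition of the kernels reads $\Pi_\ell S_L^{-1}(s,T)=\frac1{\ell!}(L_{\Tb}-\overline z)^\ell R(z)$. Since $\overline s$ commutes with $ds_\uj$, the binomial formula gives
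\begin{equation}\label{binom}
\begin{split}
\sum_{\ell=0}^{M-1}\Pi_\ell S_L^{-1}(s,T)\,ds_\uj\,\db_\uj^{\ell}F(s)
&=\Big[\sum_{\ell=0}^k\binom k\ell\overline z^{k-\ell}\cdot(L_{\Tb}-\overline z)^\ell R(z)\Big]ds_\uj\,h(s)a\\
&=\Tb^kS_L^{-1}(s,T)\,ds_\uj\,h(s)a .
\end{split}
\end{equation}
So the two integrands in \eqref{left} coincide. By Proposition \ref{key}, both expressions in \eqref{left} equal $\Tb^kh(T)a$. Reversing the order of all products proves (II).
\end{proof}

\section{Intrinsic functions and the product rules}\label{prod}

Since $\Tb=2T_0-T$, we have
\[
T\Tb-\Tb T=2\sum_{m=1}^ne_m(T_mT_0-T_0T_m).
\]
Thus $T\Tb=\Tb T$ if and only if $T_0$ commutes with each of $T_1,\dots,T_n$. This is the case when all the components commute, as assumed in \cite{ACDS}, and also whenever $T_0=0$.

By Theorem \ref{main}, restricting $F$ to a smaller axially symmetric neighborhood of $\sigma_S(T)$ does not change $F(T)$. So we may assume that the two factors of a product have the same domain.

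\begin{theorem}[Product rules]\label{product}
Let $T$ be a bounded paravector operator with $\sigma_S(T)\subset\Omega$ and $T\Tb=\Tb T$, and let $F\in\mathcal{PN}^N(\Omega)$.

{\rm (I)} The four integrals in \eqref{left} and \eqref{right} agree, that is, $F_L(T)=F_R(T)$.

{\rm (II)} If $G\in\mathcal{PS}^M_L(\Omega)$, then $FG\in\mathcal{PS}_L^{N+M-1}(\Omega)$ and $(FG)_L(T)=F_L(T)G_L(T)$.

{\rm (III)} If $G\in\mathcal{PS}^M_R(\Omega)$, then $GF\in\mathcal{PS}_R^{N+M-1}(\Omega)$ and $(GF)_R(T)=G_R(T)F_R(T)$.
\end{theorem}
\begin{proof}
By Lemma \ref{dec} and additivity we may take $F=\overline x^kh$ with $k<N$ and $h\in\mathcal N(\Omega)$. By Proposition \ref{key}, $h(T)$ commutes with $\Tb$, which gives (I).

For (II) we may take $G=\overline x^\ell ga$ with $\ell<M$, $g\in\mathcal N(\Omega)$ and $a\in\rr_n$. Then $FG=\overline x^{k+\ell}(hg)a$ belongs to $\mathcal{PS}_L^{N+M-1}(\Omega)$, and
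\[
(FG)_L(T)=\Tb^{k+\ell}h(T)g(T)a=\big(\Tb^kh(T)\big)\big(\Tb^\ell g(T)a\big)=F_L(T)G_L(T).
\]
For (III) we take $G=ag\overline x^\ell$ and obtain $(GF)_R(T)=ag(T)h(T)\Tb^{k+\ell}=G_R(T)F_R(T)$.
\end{proof}

Statements (II) and (III) contain the product rules of the second case in \cite[Section 7]{ACDS}. Those of the first case follow by taking $N=1$ or $M=1$, and by noting that $FG=GF$ when both factors are intrinsic.

\begin{remark}[The hypothesis is necessary]
Let $T$ be any bounded paravector operator, and take $F(x)=x$ and $G(x)=\overline x$. Theorem \ref{main} gives
\[
(FG)_L(T)=\Tb T=G_R(T)F_R(T),\qquad (FG)_R(T)=T\Tb=F_L(T)G_L(T).
\]
So each of (I), (II) and (III), if valid for all functions, forces $T\Tb=\Tb T$. On the other hand, for $M=1$ we have $\ell=0$ in the proof above, and then (II) and (III) hold for every $T$.
\end{remark}

\section{Cauchy formulas}\label{cauchy}

The Cauchy formulas of \cite[Section 4]{ACDS} were not needed above, and they follow by taking $V=\rr$. The idea of recovering function theory from a functional calculus in this way appears in \cite{CKPS,Vas}. Set
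\[
P_\ell S_L^{-1}(s,x)=\frac{(\Re(s-x))^\ell}{\ell!}S_L^{-1}(s,x),\qquad
P_\ell S_R^{-1}(s,x)=\frac{(\Re(s-x))^\ell}{\ell!}S_R^{-1}(s,x).
\]

\begin{corollary}[Poly slice Cauchy formulas]\label{cf}
Let $U$ be a bounded slice Cauchy domain with $\overline U\subset\Omega$. Let $x\in U$, $\uj\in\mathbb S$ and $\Gamma=\partial(U\cap\cc_\uj)$.

{\rm (I)} For $F\in\mathcal{PS}_L^M(\Omega)$,
\begin{align*}
F(x)&=\frac1{2\pi}\int_\Gamma\sum_{\ell=0}^{M-1}\Pi_\ell S_L^{-1}(s,x)\,ds_\uj\,\db_\uj^{\ell}F(s)\\
&=\frac1{2\pi}\int_\Gamma\sum_{\ell=0}^{M-1}(-2)^\ell P_\ell S_L^{-1}(s,x)\,ds_\uj\,\db_\uj^{\ell}F(s).
\end{align*}

{\rm (II)} For $F\in\mathcal{PS}_R^M(\Omega)$, the same formulas hold with the right kernels, the right derivatives, and the factors in reverse order.
\end{corollary}
\begin{proof}
Take $V=\rr$, so that $\B(V_n)=\rr_n$, and let $T=x=w_{\mathrm k}$ with $w\in U_\cc$ and $\mathrm k\in\mathbb S$. Then $\Q_z(x)=((w-z)(w-\overline z))_{\mathrm k}$, so $\sigma_S(x)_\cc=\{w,\overline w\}$ and $U$ is admissible. For $r\in\mathcal R(\overline{U_\cc})$ we have $r(T)=r(w)_{\mathrm k}$. Hence \eqref{lim} gives $h(T)=h(x)$ for $h\in\mathcal N(\Omega)$, and the first formula is Theorem \ref{main}.

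For the second formula, substitute $\overline s=2\Re s-s$ in the decomposition of $F(s)$. This reduces the proof to $F(s)=(2\Re s)^kh(s)a$ with $k<M$, $h\in\mathcal N(\Omega)$ and $a\in\rr_n$. Since $\db_\uj(2\Re s)=1$, the integrand is $S_L^{-1}(s,x)\,ds_\uj\,h(s)a$ multiplied by the real number
\[
\sum_{\ell=0}^k\binom k\ell(2\Re x-2\Re s)^\ell(2\Re s)^{k-\ell}=(2\Re x)^k .
\]
The right-hand side is therefore $(2\Re x)^kh(x)a=F(x)$. Reversing the order of all products proves (II).
\end{proof}

\begin{remark}[Unbounded domains]
Let $U$ be unbounded, and suppose that the components $f_k$ have finite limits at infinity. Apply the first formula of Corollary \ref{cf} to $U\cap\{|s|<\rho\}$. On the circle $s=\rho e^{\uj\theta}$ we have $ds_\uj=s\,d\theta$, and $S_L^{-1}(s,x)s\to1$ uniformly as $\rho\to\infty$. By \eqref{binom}, the contribution of this circle tends to $\sum_k\overline x^kf_k(\infty)$. So the first formula holds on $U$ with this term added, as stated in \cite{ACDS}.

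The arXiv version of \cite{ACDS} states the same correction term for the kernels $P_\ell S_L^{-1}$, but for these kernels it fails. Take $F(s)=\overline ss^{-1}$, $U=\{|s|>1\}$ and a real $x>1$. Both components vanish at infinity and $F(x)=1$, while the integral is
\[
\frac1{2\pi i}\int_{\partial U_\cc}\frac{2x-z}{z(z-x)}\,dz=2 .
\]
That statement plays no role in the functional calculus.
\end{remark}

\end{document}
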